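\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\title{{\bf Random homogenization of $p$-Laplacian with arbitrary obstacles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We show that homogenization of the obstacle problem for operators of $p$-Laplace type, $1<p\le n$, needs no hypothesis on the geometry of the obstacle. For every stationary obstacle $\psi\le0$ in a random medium, the solution is close to that of a semilinear equation with a deterministic strange term. The error is at most a power of the sum of a mixing coefficient and the $p$-capacity of a correlation cell, with constants independent of the law. The dependence on the capacity is sharp up to the exponent, and there is no such estimate for $p>n$. We also classify the scaling limits of a fixed obstacle with finite range of dependence. Apart from flat obstacles, the strange term is a power, an exponential or a negative power.

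\section{Introduction}

Fix a bounded Lipschitz domain $D\subset\R^n$, $n\ge2$, an exponent $1<p\le n$ and a load $f$ with $|f|\le M$. Given a random upper semicontinuous obstacle $\psi:\R^n\to[-\infty,0]$, we want to describe the solution $u$ of
\begin{equation}\label{P}
\min\Big\{\F(v)=\int_D L(x,\nabla v)-fv\,dx:\ v\in W^{1,p}_0(D),\ v\ge\psi\ \mbox{q.e. in }D\Big\}.
\end{equation}
Here q.e. means outside a set of zero $p$-capacity (see [MZ]). The model integrand is $L=|\xi|^p/p$. A perforated domain corresponds to $\psi=0$ on the holes and $\psi=-\infty$ elsewhere.

Small holes of critical size produce a term of order zero in the limit equation, as shown by Marchenko and Khruslov [MK] and by Cioranescu and Murat [CiM]. De Giorgi, Dal Maso and Longo [DDL], [DL] found the general form of subsequential limits of obstacle problems. For the Laplacian with random Dirichlet holes, Balzano [B] gave a qualitative criterion for the limit to be deterministic, in terms of means and covariances of capacities. Caffarelli and Mellet [CM] treated holes on a lattice with stationary ergodic capacities, and Tang [T] treated the $p$-Laplacian with balls on a lattice. Holes centered on a point process were studied by Giunti, H\"ofer and Vel\'azquez [GHV], Scardia, Zemas and Zeppieri [SZZ], Sato [S], and Deangelis, Focardi and Zeppieri [DFZ]. In all these models the obstacle is a union of grains, rescaled at the critical rate, whose capacities add up in the limit. The published convergence rates that we know for random holes, such as [FOT] and [G], concern linear equations and balls.

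We remove all such structure. The obstacle may have any shape and any heights, it may be dilute or dense, and it may be correlated with a random medium. We obtain one error estimate that holds for all laws at once.

We assume that the random integrand $L(x,\xi)$ is measurable in $x$ and $C^1$ in $\xi$, and that for some $\Lambda\ge1$
\begin{equation}\label{L}
\begin{gathered}
\Lambda^{-1}|\xi|^p\le L(x,\xi)\le\Lambda|\xi|^p,\\
L(x,\xi)\ge L(x,\xi')+D_\xi L(x,\xi')\cdot(\xi-\xi')+\Lambda^{-1}V(\xi,\xi'),
\end{gathered}
\end{equation}
where $V(\xi,\xi')=(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2$. We also assume that the law of $(L,\psi)$ is invariant under translations by $\eps\Z^n$, for some $0<\eps\le1/2$.

Two numbers enter the estimate. The first is the mixing coefficient
$$\alpha=\sup|\PP(E\cap E')-\PP(E)\PP(E')|.$$
Here $E,E'$ are events determined by $(L,\psi)$ on compact sets $U,U'$ with ${\rm dist}(U,U')\ge\eps$ and ${\rm diam}(U\cup U')\le1$. The $\sigma$-field of $\psi$ on $U$ is generated by its suprema over compact subsets of $U$. Thus $\alpha=0$ if the range of dependence is at most $\eps$. The second number is, up to constants, the $p$-capacity of a ball of radius $\eps$:
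$$c_\eps=\eps^{n-p}\quad\mbox{if }p<n,\qquad c_\eps=|\log\eps|^{1-n}\quad\mbox{if }p=n.$$

Let $r$ be a positive multiple of $\eps$. For a closed cube $Q$ of side $r$ with vertices in $\eps\Z^n$, let $Q^*$ be the open concentric cube of side $3r$, and put
\begin{equation}\label{G}
\begin{gathered}
e_Q(t)=\min\Big\{\int_{Q^*}L(x,\nabla v)\,dx:\ v\in W^{1,p}_0(Q^*),\ v\ge\psi-t\ \mbox{q.e. on }Q\Big\},\\
G(t)=r^{-n}\,\E\,e_Q(t),\qquad g=-G'.
\end{gathered}
\end{equation}
The minimum is measurable, since it is an infimum over those members of a countable family of smooth functions that lie strictly above $\psi-t$ on $Q$. The function $G$ is deterministic, convex, nonincreasing and $C^1$. Let $\bar u$ minimize $\F_0(v)=\F(v)+\int_DG(v)\,dx$ in $W^{1,p}_0(D)$, so that
\begin{equation}\label{eff}
-{\rm div}\,D_\xi L(x,\nabla\bar u)=f+g(\bar u)\quad\mbox{in }D.
\end{equation}

Our main results are the following.

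\medskip\noindent{\bf Theorem 1.1.} \textit{There are $\kappa=\kappa(n,p,\Lambda,D)>0$ and $C=C(n,p,\Lambda,D,M)$ such that, for every law as above and every multiple $r$ of $\eps$ with $r^{2n+1}\ge c_\eps+\alpha$,
\begin{equation}\label{main}
\E\Big[\|u-\bar u\|_{W^{1,1}(D)}+|\F(u)-\F_0(\bar u)|\Big]\le Cr^\kappa .
\end{equation}
In particular, for the least such $r$ the error is at most $C(c_\eps+\alpha)^{\kappa/(2n+1)}$.}

\medskip
Since $\eps$ may be replaced by any of its multiples, the error can be made to vanish along every sequence of laws whose period tends to zero and whose mixing coefficient at each fixed distance tends to zero. If $L$ is deterministic, so is $\bar u$. If $L$ is random, the obstacle has been replaced by a deterministic term of order zero, and what remains is the standard problem of homogenizing the medium [DM].

\medskip\noindent{\bf Corollary 1.2.} \textit{Let $L=|\xi|^p/p$, let $T$ be any random closed set with $\eps\Z^n$-invariant law, and take $r$ as in Theorem 1.1. Put $\mu=r^{-n}\E\,{\rm cap}_p(T\cap Q,Q^*)$. Let $u\in W^{1,p}_0(D\setminus T)$ and $\bar u\in W^{1,p}_0(D)$ solve
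$$-\triangle_pu=f\ \mbox{ in }D\setminus T,\qquad-\triangle_p\bar u+\mu|\bar u|^{p-2}\bar u=f\ \mbox{ in }D.$$
Then $\E\|u-\bar u\|_{W^{1,1}(D)}\le Cr^\kappa$, with constants independent of the law of $T$.}

\medskip
The capacity $c_\eps$ is the right quantity, and $p\le n$ is the exact range. Put $c_\eps=1$ if $p>n$.

\medskip\noindent{\bf Theorem 1.3.} \textit{Let $1<p<\infty$, $L=|\xi|^p/p$ and $f=-1$. For every small $\eps$ there is an $\eps\Z^n$-stationary obstacle $\psi\le0$ with $\alpha=0$ such that every deterministic function $z$ satisfies
$$\E\|u-z\|_{L^1(D)}\ge c(n,p,D)\,c_\eps^{\max(1,2/p)},\qquad c(n,p,D)>0.$$}

Next we ask which strange terms can come from one fixed random landscape. Take $L=|\xi|^p/p$ and $1<p<n$. Let $\Psi:\R^n\to[-\infty,\infty)$ be a random upper semicontinuous function with $\Z^n$-invariant law, whose restrictions to sets at distance at least $1$ are independent. Given numbers $a_\eps>0$ and $b_\eps$, put
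$$\psi_\eps(x)=\frac{\Psi(x/\eps)-b_\eps}{a_\eps}.$$
This obstacle may be positive. To respect the boundary condition, we replace it by $\min(\psi_\eps,0)$ at distance less than $1/|\log\eps|$ from $\partial D$, and we call $u^\eps$ the resulting solution of (\ref{P}). Write $G_{\eps,r}$ for the function (\ref{G}) of $\psi_\eps$. We assume that the normalization is tight, which is a condition on a single cell:
\begin{equation}\label{tight}
\limsup_{\eps\to0}G_{\eps,\eps}(-1)<\infty,\qquad\lim_{t\to+\infty}\limsup_{\eps\to0}G_{\eps,\eps}(t)=0 .
\end{equation}

\medskip\noindent{\bf Theorem 1.4.} \textit{Assume (\ref{tight}), and suppose that for every $f\in L^\infty(D)$ the solution $u^\eps$ converges in probability in $L^1(D)$ as $\eps\to0$. Then either the limit solves (\ref{P}) with a constant obstacle (possibly $-\infty$), or it minimizes $\F(v)+\int_DG(v)\,dx$, where $G$ is independent of $f$ and is one of
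$$\begin{array}{lll}
{\rm(i)}&G(t)=c\,(t_0-t)_+^q,&q\ge p;\\[2pt]
{\rm(ii)}&G(t)=c\,e^{-t/a},&a>0;\\[2pt]
{\rm(iii)}&G(t)=c\,(t-t_0)^{-q}\ \mbox{ for }t>t_0,\quad G(t)=+\infty\ \mbox{ for }t\le t_0,&q>0,
\end{array}$$
with $c>0$. All three types occur, with every indicated exponent.}

\medskip
The term found in [CM] and [T] is the endpoint $q=p$ of (i). Type (ii) gives the Liouville equation $-\triangle_pu=f+ce^{-u}$, and type (iii) gives a singular Lane--Emden equation. The three types correspond to the three extreme value laws.

The exponent $\kappa$ is not optimized. Also, because it uses mixing, Theorem 1.1 does not contain the almost sure results of [T], [S] and [DFZ], which need only ergodicity but require a special geometry.

The use of capacities of intermediate cubes goes back to [MK]. The interplay of varying media and varying holes was studied qualitatively in [DMu]. Our cut-off in Section 4 plays the role of the joining lemma of Ansini and Braides [AB]. What makes the estimate independent of the law is Proposition A, which bounds the second moment of the capacity of an arbitrary random obstacle in terms of its first moment. Its proof adapts the stopping argument of Hoffmann-J{\o}rgensen [HJ].

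\section{Proof of the Main Theorem}

For later use we allow the obstacle to be positive. In Sections 2--4 we assume, with $M\ge1$, that
\begin{equation}\label{H}
\psi\le M,\qquad|f|\le M,\qquad g(0)\le M,\qquad r^{2n+1}\ge c_\eps+\alpha .
\end{equation}
We introduce a small parameter $\theta\le\theta_0$ with $r\le\theta^N$, where $N$ is large. The exponents $N$ and $\kappa$ depend only on $n,p,\Lambda,D$. The constants $C$ and $\theta_0$ may also depend on $M$. Both $C$ and $\kappa$ may change from line to line. Since $c_\eps\ge\eps^{n-1}$, we have $\eps\le r^2$.

Put $t_-=\max(-t,0)$, $d(x)={\rm dist}(x,\partial D)$ and $D_\theta=\{x\in D:d(x)\ge\theta\}$. Then $|D\setminus D_\theta|\le C\theta$. Let
$$\K_\theta=\{v\in W^{1,p}_0(D):\ v\ge\psi\mbox{ q.e. on }D_\theta,\ \ v\ge\min(\psi,0)\mbox{ q.e. on }D\setminus D_\theta\},$$
and let $u$ minimize $\F$ on $\K_\theta$. When $\psi\le0$ this is problem (\ref{P}).

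By (\ref{L}), $D_\xi L\cdot\xi\ge\Lambda^{-1}|\xi|^p$, $|D_\xi L|\le C|\xi|^{p-1}$, and
\begin{equation}\label{lip}
\begin{gathered}
|L(x,\xi+\xi')-L(x,\xi)|\le C(|\xi|+|\xi'|)^{p-1}|\xi'|,\\
L(x,s\xi)\le L(x,\xi)\quad\mbox{for }0\le s\le1 .
\end{gathered}
\end{equation}
We use the global De Giorgi and Meyers estimates [Gi, Chapters 6 and 7]. They give $\beta=\beta(n,p,\Lambda,D)\in(0,1)$ and $K=K(n,p,\Lambda,D,M)\ge M$ such that every $z\in W^{1,p}_0(D)$ with $|{\rm div}\,D_\xi L(x,\nabla z)|\le2M$ satisfies
\begin{equation}\label{reg}
|z|\le K,\qquad|z(x)-z(y)|\le K|x-y|^\beta\ \mbox{ on }\overline D,\qquad\|\nabla z\|_{L^{p+\beta}(D)}\le K .
\end{equation}

The function $e_Q$ is convex and nonincreasing, and $0\le e_Q(t)\le Cr^{n-p}(M-t)_+^p$. It is also $C^1$. Indeed, let $v$ be optimal at $t$ and let $\chi\in C^\infty_0(Q^*)$ equal $1$ on $Q$. Then the differentiable function $s\mapsto\int L(x,\nabla v-s\nabla\chi)$ touches the convex function $e_Q(t+s)$ from above at $s=0$. These properties pass to $G$. Define
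$$\widehat G(t)=\int_t^\infty\min(g(s),M)\,ds .$$
This function is convex and $M$-Lipschitz, vanishes for $t\ge M$, and satisfies $\widehat G\le G$. It agrees with $G$, together with its derivative, wherever $g\le M$.

The proof rests on two lemmas. Both hold on an event $\mathcal G$, constructed in Section 3, with $\PP(\mathcal G)\ge1-C\theta$.

\medskip\noindent{\bf Key Lemma I.} \textit{On $\mathcal G$, let $z\in W^{1,p}_0(D)$ satisfy (\ref{reg}) and $g(z)\le M$. Then there is $v\in\K_\theta$ such that}

{\bf(a)} $v\ge z$;

{\bf(b)} $\|v-z\|_{L^1(D)}\le C\theta^\kappa$;

{\bf(c)} $\displaystyle\int_DL(x,\nabla v)\,dx\le\int_DL(x,\nabla z)+G(z)\,dx+C\theta^\kappa$.

\medskip\noindent{\bf Key Lemma II.} \textit{On $\mathcal G$, let $v\in\K_\theta$ satisfy $|v|\le2K$ and $\|\nabla v\|_{L^p(D)}\le K_1$. Then there is a measurable set $Z\subset D$ such that
$$|Z|\le\theta,\qquad\int_ZL(x,\nabla v)\,dx\ge\int_D\widehat G(v)\,dx-C\theta ,$$
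where $C$ may also depend on $K_1$.}

\medskip\noindent{\bf Proof of Theorem 1.1:} We first show that (\ref{H}) implies
\begin{equation}\label{quenched}
\|u-\bar u\|_{W^{1,1}(D)}+|\F(u)-\F_0(\bar u)|\le C\theta^\kappa\quad\mbox{on }\mathcal G .
\end{equation}

Let $t_*=\inf\{t:g(t)\le M\}\le0$. If $t_*$ is finite, test (\ref{eff}) with $(t_*-\bar u)_+$. Since $f+g(\bar u)>0$ on $\{\bar u<t_*\}$, we get $\bar u\ge t_*$. In either case $0\le g(\bar u)\le M$, so $\bar u$ satisfies (\ref{reg}) and $G(\bar u)\le C$. Key Lemma I with $z=\bar u$ gives
\begin{equation}\label{upper}
\F(u)\le\F_0(\bar u)+C\theta^\kappa .
\end{equation}
In particular $\|\nabla u\|_{L^p}\le C$. Let $y_\pm\in W^{1,p}_0(D)$ solve $-{\rm div}\,D_\xi L(x,\nabla y_\pm)=\pm M$. The functions $\max(u,y_-)$ and $\min(u,M+y_+)$ belong to $\K_\theta$, and by convexity their energies do not exceed $\F(u)$. By uniqueness they equal $u$, so $|u|\le2K$.

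Let $Z$ be given by Key Lemma II for $v=u$. Since $g(\bar u)\le M$, the convexity of $\widehat G$ yields
\begin{equation}\label{onZ}
\int_ZL(x,\nabla u)\,dx\ge\int_DG(\bar u)-g(\bar u)(u-\bar u)\,dx-C\theta .
\end{equation}
By (\ref{reg}) and H\"older's inequality, $\|\nabla\bar u\|_{L^p(Z)}\le C\theta^\kappa$. Hence (\ref{L}) gives
\begin{align*}
\int_{D\setminus Z}L(x,\nabla u)\,dx\ge{}&\int_DL(x,\nabla\bar u)+D_\xi L(x,\nabla\bar u)\cdot\nabla(u-\bar u)\,dx\\
&+\Lambda^{-1}\int_{D\setminus Z}V(\nabla u,\nabla\bar u)\,dx-C\theta^\kappa .
\end{align*}
Add this to (\ref{onZ}) and test (\ref{eff}) with $u-\bar u$. The terms containing $g$ cancel, and we obtain
\begin{equation}\label{lower}
\F(u)\ge\F_0(\bar u)+\Lambda^{-1}\int_{D\setminus Z}V(\nabla u,\nabla\bar u)\,dx-C\theta^\kappa .
\end{equation}
Together, (\ref{upper}) and (\ref{lower}) bound both the energy difference and the integral of $V$ by $C\theta^\kappa$. For vector fields $F,F'$ bounded in $L^p$ on a set, H\"older's inequality gives
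\begin{equation}\label{V}
\|F-F'\|_{L^p}^{\max(p,2)}\le C\int V(F,F')\,dx .
\end{equation}
Thus $\|\nabla u-\nabla\bar u\|_{L^p(D\setminus Z)}\le C\theta^\kappa$. Also $\|\nabla u-\nabla\bar u\|_{L^1(Z)}\le C|Z|^{1-1/p}$. Poincar\'e's inequality now gives (\ref{quenched}).

In the theorem $\psi\le0$, so $G=0$ on $[0,\infty)$ and $g(0)=0$. Moreover $\F(u)\le\F(0)=0$ and $\F_0(\bar u)\le\F_0(0)=0$, so the left side of (\ref{quenched}) is always at most $C$. Take $\theta=r^{1/N}$. If $\theta\le\theta_0$, then (\ref{main}) follows from (\ref{quenched}) and $\PP(\mathcal G)\ge1-C\theta$. Otherwise (\ref{main}) is trivial. \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary 1.2:} Take $\psi=0$ on $T$ and $\psi=-\infty$ elsewhere, so that $G(t)=\frac\mu p\,t_-^p$. The function $u$ minimizes $\F$ among the functions in $W^{1,p}_0(D)$ that vanish q.e. on $T$, and $|u|\le K$ by comparison. The test used above gives $\mu|\bar u|^{p-1}\le M$.

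Apply Key Lemma I to $z_1=\min(\bar u,0)$ and $z_2=\min(-\bar u,0)$, obtaining $v_1$ and $v_2$. Both functions $\min(v_i,0)$ vanish on $T$, and by (a) they are nonzero on disjoint sets. Using $\min(v_1,0)-\min(v_2,0)$ as a competitor, (b) and (c) give
$$\F(u)\le\F(\bar u)+\frac\mu p\int_D|\bar u|^p\,dx+C\theta^\kappa .$$
Next apply Key Lemma II to $\min(u,0)$ and $\min(-u,0)$. The union $Z$ of the two sets satisfies
$$|Z|\le2\theta,\qquad\frac1p\int_Z|\nabla u|^p\,dx\ge\int_D\widehat G(-|u|)\,dx-C\theta .$$
The function $t\mapsto\widehat G(-|t|)$ is convex, and it agrees to first order with $\frac\mu p|t|^p$ at each value of $\bar u$. This gives the analogue of (\ref{onZ}), and the rest of the preceding proof applies unchanged. \hfill$\Box$

\section{Proof of Key Lemma I}

There are four steps.

{\bf Step 1:} Bound the second moment of $e_Q(t)$.

{\bf Step 2:} Average over blocks of cubes and define the event $\mathcal G$.

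{\bf Step 3:} Construct the corrector.

{\bf Step 4:} Verify (a)--(c).

\subsection{The second moment of $e_Q$}

For $|t|\le2K+1$ put
$$X_Q(t)=\frac{e_Q(t)}{r^n(1+G(t))},\qquad\mbox{so that}\qquad0\le X_Q(t)\le Cr^{-p}.$$
Suppose that $Y,Y'\ge0$ are bounded and are determined by two sets as in the definition of $\alpha$. Integrating over their level sets gives
\begin{equation}\label{cov}
|{\rm Cov}(Y,Y')|\le\alpha\,\|Y\|_\infty\|Y'\|_\infty .
\end{equation}

\noindent{\bf Proposition A.} \textit{$\E X_Q(t)^2\le C$ for $|t|\le2K+1$.}

\medskip\noindent{\bf Proof:} Divide $Q$ into closed cells of side $\eps$. For a collection $U$ of cells define
$$\sigma(U)=\min\Big\{\int_{Q^*}|\nabla v|^pdx:\ v\in W^{1,p}_0(Q^*),\ v\ge\psi-t\mbox{ q.e. on the cells of }U\Big\}.$$
This quantity depends only on $\psi$ in the cells of $U$, and not on the medium. It is monotone in $U$. It is subadditive, because the maximum of two competitors is a competitor for the union. Moreover
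$$\Lambda^{-1}\sigma(Q)\le e_Q(t)\le\Lambda\sigma(Q),\qquad\sigma(Q)\le Cr^{n-p}.$$
Each cell lies in a ball of radius $\sqrt n\,\eps$, the concentric open ball of radius $r$ lies in $Q^*$, and $r\ge\sqrt\eps$. The radial capacitary potential therefore shows that $\sigma$ of a single cell is at most $Cc_\eps$, and hence at most $b:=Cr^n$.

Sort the cells into $2^n$ classes by the parity of their coordinates. Distinct cells of one class $S$ are at distance at least $\eps$. Fix a realization of $\psi$ and enumerate $S$. Let $S_1$ be the shortest initial segment with $\sigma(S_1)\ge\sigma(S)/2$, and put $S_2=S\setminus S_1$. By subadditivity,
$$\sigma(S_1)\le\tfrac12\sigma(S)+b,\qquad\sigma(S_2)\ge\tfrac12\sigma(S)-b .$$

Now assign each cell of $S$ to $U$ or to $U'$ by independent fair coins, which are independent of $\psi$. By subadditivity and symmetry, each of the events
$$\sigma(U\cap S_1)\ge\tfrac12\sigma(S_1),\qquad\sigma(U'\cap S_2)\ge\tfrac12\sigma(S_2)$$
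has probability at least $1/2$ with respect to the coins. They involve different coins, so they are independent. Hence
$$\big(\tfrac12\sigma(S)-b\big)_+^2\le16\,\E_{\rm coins}\big[\sigma(U)\sigma(U')\big].$$
Take the expectation in $\psi$ and exchange the two averages. For each fixed partition, (\ref{cov}) and $\alpha\le r^{2p}$ give
$$\E[\sigma(U)\sigma(U')]\le(\E\sigma(Q))^2+C\alpha r^{2n-2p}\le Cr^{2n}(1+G(t))^2 .$$
Thus $\E\sigma(S)^2\le Cr^{2n}(1+G(t))^2$. Since $\sigma(Q)$ is at most the sum of $\sigma(S)$ over the $2^n$ classes, the proposition follows. \hfill$\Box$

\subsection{The event $\mathcal G$}

Choose a multiple $\ell$ of $\eps$ with $\theta r\le\ell\le2\theta r$. This is possible because $\eps\le r^2$. We use two grids, with mesh $\rho=r$ and $\rho=r+2\ell$. Each cube $\widehat Q$ of the grid $\rho\Z^n$ contains a concentric cube $Q$ of side $r$ with vertices in $\eps\Z^n$.

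Let $k=\lceil r^{-1/2}\rceil$, and call the cubes $P$ of the grid $k\rho\Z^n$ {\it blocks}. A block contains $k^n$ cubes $Q$ and has diameter at most $C\sqrt r$. Let $\mathcal T=\theta\Z\cap[-2K-1,2K+1]$, and put
$$\delta_P=\max_{t\in\mathcal T}\Big|k^{-n}\sum_{Q\subset P}X_Q(t)-\frac{G(t)}{1+G(t)}\Big|,\qquad y_P=\max_{t\in\mathcal T}\,k^{-n}\sum_{Q\subset P}X_Q(t)^2 .$$
We define $\mathcal G$ as the event that, for both grids,
\begin{equation}\label{good}
\sum_{P\subset D}|P|\,\delta_P\le\theta,\qquad\sum_{P\subset D}|P|\,y_P\le\theta^{-2}.
\end{equation}

\noindent{\bf Proposition B.} \textit{$\PP(\mathcal G)\ge1-C\theta$.}

\medskip\noindent{\bf Proof:} By stationarity each $X_Q(t)$ has mean $G(t)/(1+G(t))$. It depends only on $(L,\psi)$ in $Q^*$. Given $Q$, all but $C$ of the other enlarged cubes are at distance at least $\eps$ from $Q^*$. Proposition A and (\ref{cov}) give
$${\rm Var}\Big(k^{-n}\sum_{Q\subset P}X_Q(t)\Big)\le Ck^{-n}+C\alpha r^{-2p}\le Cr .$$
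The set $\mathcal T$ has at most $C/\theta$ elements. Therefore $\E\delta_P\le C\theta^{-1}\sqrt r\le C\theta^2$ and $\E y_P\le C\theta^{-1}$. Markov's inequality finishes the proof. \hfill$\Box$

\medskip
The rest of this section and all of Section 4 are deterministic, and take place on $\mathcal G$.

\subsection{The corrector}

Let $z$ be as in Key Lemma I. From $g(z)\le M$ we get $G(z)=\widehat G(z)\le C$. We first lift $z$ slightly:
$$\hat z=z+\min(z_-,K\theta^\beta)+3\min(d,\theta)\in W^{1,p}_0(D).$$
By (\ref{reg}), $|z|\le K\theta^\beta$ on $D\setminus D_\theta$. Consequently
\begin{equation}\label{lift}
\hat z\ge0\ \mbox{ on }D\setminus D_\theta,\qquad\hat z\ge z+3\theta\ \mbox{ on }D_\theta,\qquad0\le\hat z-z\le C\theta^\beta .
\end{equation}
At almost every point, the gradient of $z+\min(z_-,K\theta^\beta)$ is $0$ or $\nabla z$. The gradient of $\min(d,\theta)$ vanishes a.e. on $D_\theta$. So $\|\nabla\hat z\|_{L^{p+\beta}}\le C$, and
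\begin{equation}\label{liften}
\int_DL(x,\nabla\hat z)-L(x,\nabla z)\,dx\le C\int_{D\setminus D_\theta}(1+|\nabla z|^p)\,dx\le C\theta^\kappa .
\end{equation}

Use the grid $\rho=r$, and keep the blocks that meet $D_\theta$. For large $N$ these blocks and their enlarged cubes $Q^*$ lie in $D$, and $z$ oscillates by at most $\theta$ on each block. Hence we can choose $t_P\in\mathcal T$ with
$$z\le t_P\le z+2\theta\quad\mbox{on }P .$$
For $Q\subset P$, let $v_Q\ge0$ be the minimizer defining $e_Q(t_P)$, extended by zero. Put
$$w=\max_Q\,(v_Q-\theta)_+,\qquad v=\hat z+w .$$

Since $G(t_P)\le G(z)\le C$ on $P$, the first bound in (\ref{good}) gives
$$\sum_P\sum_{Q\subset P}e_Q(t_P)\le\sum_P|P|\big(G(t_P)+C\delta_P\big)\le\int_DG(z)\,dx+C\theta .$$
Almost everywhere, $\nabla w$ is either zero or one of the gradients $\nabla v_Q$. Therefore
\begin{equation}\label{wen}
\int_DL(x,\nabla w)\,dx\le\int_DG(z)\,dx+C\theta\le C .
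\end{equation}
Let $W=\{w>0\}$. Poincar\'e's inequality in each $Q^*$ gives
\begin{equation}\label{wsmall}
\int_Dw^p\,dx+\theta^p|W|\le2\sum_Q\int_{Q^*}v_Q^p\,dx\le Cr^p .
\end{equation}
In particular $|W|\le C\theta$.

\subsection{Properties (a)--(c)}

On $D\setminus D_\theta$ we have $v\ge\hat z\ge0$. The chosen cubes cover $D_\theta$, and q.e. on $Q\cap D_\theta$ we have
$$v\ge(z+3\theta)+(\psi-t_P-\theta)\ge\psi .$$
Thus $v\in\K_\theta$. Properties (a) and (b) follow from (\ref{lift}) and (\ref{wsmall}).

Outside $W$ we have $\nabla v=\nabla\hat z$ a.e. On $W$ we use (\ref{lip}), and obtain
$$\int_DL(x,\nabla v)\,dx\le\int_DL(x,\nabla\hat z)+L(x,\nabla w)\,dx+C\int_W(|\nabla\hat z|+|\nabla w|)^{p-1}|\nabla\hat z|\,dx .$$
The last term is at most $C\|\nabla\hat z\|_{L^p(W)}\le C\theta^\kappa$, because $\nabla\hat z$ is bounded in $L^{p+\beta}$. With (\ref{liften}) and (\ref{wen}), this proves (c). \hfill$\Box$

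\section{Proof of Key Lemma II}

Use the grid $\rho=r+2\ell$, and keep the blocks contained in $D_\theta$. They cover $D$ up to a set of measure $C\theta$. Let $m_P$ and $m_Q$ be the means of $v$ on $P$ and on $\widehat Q$. Choose $t_P\in\mathcal T$ with
$$m_P+2\theta\le t_P\le m_P+3\theta .$$
Call a cube $Q\subset P$ {\it good} if
$$\int_{\widehat Q}|\nabla v|^p\,dx\le\theta^{-4}|\widehat Q|\qquad\mbox{and}\qquad m_Q\le m_P+\theta .$$
Let $\pi_P$ be the fraction of cubes in $P$ that are not good. Poincar\'e's inequality on the blocks gives
\begin{equation}\label{poin}
\sum_P\int_P|v-m_P|\,dx\le C\sqrt r .
\end{equation}
By Chebyshev's inequality,
\begin{equation}\label{bad}
\sum_P|P|\,\pi_P\le C\theta^4+C\sqrt r/\theta\le C\theta^4 .
\end{equation}

We first show that in a good cube, $v$ spends almost the energy $e_Q(t_P)$ on a very small set. On $\widehat Q$ put $z_Q=(v-m_Q-\theta)_+$ and $Z_Q=\{z_Q>0\}$. By Poincar\'e's inequality,
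$$|Z_Q|\le C(r/\theta)^p\int_{\widehat Q}|\nabla v|^p\,dx\le\sqrt r\,|\widehat Q| .$$
In particular, $z_Q$ vanishes on half of $\widehat Q$. The Sobolev--Poincar\'e inequality with exponent $np/(n-1)$, which is valid for all $1<p\le n$, gives
\begin{align*}
\|z_Q\|_{L^p(\widehat Q)}&\le|Z_Q|^{\frac1{np}}\|z_Q\|_{L^{np/(n-1)}(\widehat Q)}\\
&\le Cr^{1+\frac1{2np}}\|\nabla z_Q\|_{L^p(\widehat Q)}\le\theta^2r\,\|\nabla z_Q\|_{L^p(\widehat Q)} .
\end{align*}
Let $\chi=(1-{\rm dist}(x,Q)/\ell)_+$. Since $\ell\ge\theta r$, we get $\|z_Q\nabla\chi\|_{L^p}\le\theta\|\nabla z_Q\|_{L^p}$.

The function $\chi z_Q$ belongs to $W^{1,p}_0(Q^*)$. On $Q$ it is at least $\psi-m_Q-\theta\ge\psi-t_P$, so it competes in the definition of $e_Q(t_P)$. Both parts of (\ref{lip}) and H\"older's inequality now give
$$e_Q(t_P)\le\int_{\widehat Q}L(x,\chi\nabla z_Q+z_Q\nabla\chi)\,dx\le\int_{Z_Q}L(x,\nabla v)\,dx+C\theta\int_{\widehat Q}|\nabla v|^p\,dx .$$
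Let $Z$ be the union of the sets $Z_Q$ over the good cubes. The cubes $\widehat Q$ have disjoint interiors, so $|Z|\le\sqrt r\,|D|\le\theta$ and
\begin{equation}\label{sumgood}
\int_ZL(x,\nabla v)\,dx\ge\sum_P\ \sum_{Q\subset P\ {\rm good}}e_Q(t_P)-C\theta .
\end{equation}

It remains to show that little is lost by omitting the other cubes. Put $\eta_P=\min\{1,\ \delta_P+\sqrt{\pi_Py_P}\}$. By the Cauchy--Schwarz inequality and $X_Q\ge0$,
$$k^{-n}\sum_{Q\subset P\ {\rm good}}X_Q(t_P)\ge\frac{G(t_P)}{1+G(t_P)}-\eta_P .$$
Multiply by $1+G(t_P)$. The number $G(t_P)$ may be large, but $G\ge\widehat G$ and $\widehat G(t_P)\le C$. Thus
$$(kr)^{-n}\sum_{Q\subset P\ {\rm good}}e_Q(t_P)\ge(1-\eta_P)G(t_P)-\eta_P\ge\widehat G(t_P)-C\eta_P .$$
By (\ref{good}) and (\ref{bad}),
$$\sum_P|P|\,\eta_P\le\theta+C(\theta^4\theta^{-2})^{1/2}\le C\theta .$$
Also $(1-C\theta)|P|\le(kr)^n\le|P|$. So the right side of (\ref{sumgood}) is at least $\sum_P|P|\,\widehat G(t_P)-C\theta$. Finally, $\widehat G$ is $M$-Lipschitz and $\widehat G(v)\le C$, so (\ref{poin}) gives
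$$\sum_P|P|\,\widehat G(t_P)\ge\int_D\widehat G(v)\,dx-C\theta .$$
This proves the lemma. \hfill$\Box$

\section{Proof of Theorems 1.3 and 1.4}

\subsection{The lower bound}

{\bf Proof of Theorem 1.3:} In each cell of the grid $\eps\Z^n$, independently and with probability $\eps^n$, place the closed concentric ball of radius $\eps/4$. Let $\psi=0$ on these balls and $\psi=-\infty$ elsewhere. Then $\alpha=0$.

Let $u_*$ be the solution without obstacle, and fix a ball $B$ with $\overline B\subset D$. By the strong maximum principle, $u_*\le-c$ on $B$. Consider the event $E$ that no hole meets $D$, and the event $E'$ that some hole lies in $B$. For small $\eps$, both have probability at least $c>0$.

On $E$ we have $u=u_*$. On $E'$ we have $u-u_*\ge c$ on a ball of radius $\eps/4$, so $\|\nabla(u-u_*)\|_{L^p}^p\ge c\,c_\eps$. By (\ref{L}) and (\ref{V}),
$$\F(u)-\F(u_*)\ge c\,c_\eps^{\max(1,2/p)}\quad\mbox{on }E'.$$
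The admissible set is a cone, so $\int|\nabla u|^p=-\int u$ and $\F(u)=(1-\frac1p)\int_Du$. The same holds for $u_*$. Hence the values of $\int_Du$ on $E$ and on $E'$ differ by at least $c\,c_\eps^{\max(1,2/p)}$. The theorem follows from $\|u-z\|_{L^1}\ge|\int_Du-\int_Dz|$. \hfill$\Box$

\subsection{The three types}

{\bf Proof of Theorem 1.4:} Put $\theta=1/|\log\eps|$. We consider pairs $(\eps,r)$ in which $r$ is a multiple of $\eps$ and $r/\eps^{(n-p)/(2n+2)}$ stays between two positive constants. We call them {\it standard}. For small $\eps$ they satisfy $r^{2n+1}\ge c_\eps$ and $r\le\theta^N$, and here $\alpha=0$.

Taking the maximum of the minimizers of the single cells shows that $G_{\eps,r}\le G_{\eps,\eps}$. Each $e_Q^{1/p}$ is convex, being the minimum of a norm under a constraint that is jointly convex in $(v,t)$. By Minkowski's inequality, $G_{\eps,r}^{1/p}$ is convex as well.

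\medskip\noindent{\bf Step 1: Compactness.} Take standard pairs with $\eps_j\to0$, and write $G_j=G_{\eps_j,r_j}$. By Helly's theorem and (\ref{tight}), along a subsequence $G_j\to G$ pointwise, except perhaps at $t_\infty=\inf\{G<\infty\}\le-1$. Here $G:\R\to[0,\infty]$ is convex, nonincreasing and right continuous, with $G(+\infty)=0$. Let $u_G$ minimize $\F(v)+\int_DG(v)$. We claim that $u^{\eps_j}\to u_G$ in $L^1(D)$ in probability.

Truncate the obstacle to $\min(\psi_{\eps_j},M_j)$, and mark the corresponding objects by $\flat$. We have $g_j^\flat(0)\le G_j^\flat(-1)\le G_j(-1)\le C$, so (\ref{H}) holds once $M_j$ is large. If $M_j\to\infty$ slowly enough, (\ref{quenched}) shows that
$$\|u_j^\flat-\bar u_j^\flat\|_{L^1}+|\F(u_j^\flat)-\F_0^\flat(\bar u_j^\flat)|\to0\quad\mbox{in probability}.$$
Add a competitor for the truncated obstacle at level $t$ to a nonnegative competitor for $\psi_{\eps_j}$ at level $M_j$. This gives
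$$G_j^\flat(t)^{1/p}\le G_j(t)^{1/p}\le G_j^\flat(t)^{1/p}+G_j(M_j)^{1/p}.$$
By (\ref{tight}), $G_j(M_j)\to0$. Hence $G_j^\flat\to G$ off $t_\infty$.

It follows that $\F+\int G_j^\flat$ $\Gamma$-converges to $\F+\int G$ in $L^1(D)$. The lower bound comes from monotonicity and Fatou's lemma. For the upper bound, approximate $v$ by $\max\{v+\min(v_-,\tau),-1/\tau\}$ with $\tau\downarrow0$. These functions are at least $v$ and stay away from $t_\infty$, so dominated convergence applies to each of them. The functionals are equicoercive, so $\bar u_j^\flat\to u_G$ and the minima converge.

To remove the truncation, let $w_j$ be the maximum of the minimizers defining $e_Q(M_j)$, over the cubes of the grid $r_j\Z^n$ that meet $D_\theta$. Then $u_j^\flat+w_j$ is admissible for the untruncated problem, and $\E\|\nabla w_j\|_{L^p}^p\le CG_j(M_j)\to0$. Therefore
$$0\le\F(u^{\eps_j})-\F(u_j^\flat)\to0\quad\mbox{in probability}.$$
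Since $u^{\eps_j}$ is admissible for the truncated problem, (\ref{L}) and (\ref{V}) show that $u^{\eps_j}-u_j^\flat\to0$ in $W^{1,p}$ in probability. The claim follows.

\medskip\noindent{\bf Step 2: Uniqueness of $G$.} By hypothesis, any two limits $G_1,G_2$ from Step 1 give the same minimizer $u_f$ for every bounded $f$. Let
$$J_i(v)=\int_D\tfrac1p|\nabla v|^p+G_i(v)\,dx\quad\mbox{on }W^{1,p}_0(D),$$
extended by $+\infty$ to $L^1(D)$. These functionals are proper, convex and lower semicontinuous. For both conjugates, the convex function $s\mapsto J_i^*(sf)$ has the subgradient $\int_Dfu_{sf}$. So $J_1^*-J_2^*$ is constant on $L^\infty(D)$, and by the Fenchel--Moreau theorem $J_1=J_2+{\rm const}$.

Test this identity with $v=t\min(d/\delta,1)$, cancel the gradient terms, and let $\delta\to0$. We find $G_1=G_2+{\rm const}$, and the constant is zero because $G_i(+\infty)=0$. Consequently $G_{\eps,r}\to G$ off $t_\infty$ along all standard pairs.

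\medskip\noindent{\bf Step 3: Classification.} Let $h_{\eps,r}$ and $h$ be minus the right derivatives of $G_{\eps,r}^{1/p}$ and $G^{1/p}$, with $h=+\infty$ to the left of $t_\infty$. These functions are nonincreasing, and $G(t)^{1/p}=\int_t^\infty h$. By convexity, $h_{\eps,r}\to h$ outside a countable set. Therefore the inverses
$$I_{\eps,r}(y)=\inf\{t:h_{\eps,r}(t)\le y\},\qquad y>0,$$
converge in $[-\infty,\infty)$ to the corresponding inverse $I$ of $h$, outside a countable set of $y$.

Fix $\lambda>0$. The standard pairs $(\eps,r)$ and $(\lambda\eps,\lambda r)$ involve the same cube of $\Psi$. Put $A_\eps=a_{\lambda\eps}/a_\eps$ and $B_\eps=(b_{\lambda\eps}-b_\eps)/a_\eps$. A change of variables gives
$$G_{\lambda\eps,\lambda r}(t)=(\lambda A_\eps)^{-p}\,G_{\eps,r}(A_\eps t+B_\eps).$$
Hence $h_{\lambda\eps,\lambda r}(t)=\lambda^{-1}h_{\eps,r}(A_\eps t+B_\eps)$, and
\begin{equation}\label{types}
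I_{\eps,r}(\lambda y)=A_\eps I_{\lambda\eps,\lambda r}(y)+B_\eps .
\end{equation}
We now use Khinchin's argument on convergence of types, allowing for the possibility that $h$ is bounded.

Let $\bar h=\sup h$. If $\bar h=0$, then $G=0$. Otherwise $I$ is finite on $(0,\bar h)$ and equals $-\infty$ on $(\bar h,\infty)$. Suppose first that $I$ is a constant $t_0$ on $(0,\bar h)$. If $\bar h=\infty$, the limit problem has the constant obstacle $t_0$. If $\bar h<\infty$, then $G(t)=\bar h^p(t_0-t)_+^p$, which is (i) with $q=p$.

In the remaining case, choose continuity points $y_1<y_2<\bar h$ of $I$ with $I(y_1)>I(y_2)$. Evaluate (\ref{types}) at $y_1$ and $y_2$. For all $\lambda<\bar h/y_2$ outside a countable set, $B_\eps$ has a finite limit $B(\lambda)$, and
$$A_\eps\to A(\lambda)=\frac{I(\lambda y_1)-I(\lambda y_2)}{I(y_1)-I(y_2)}\ge0 .$$
For $\lambda<1$ close to $1$ we have $A(\lambda)>0$. If $\bar h$ were finite, then at a point $y\in(\bar h,\bar h/\lambda)$ the left side of (\ref{types}) would stay bounded while the right side tends to $-\infty$. So $\bar h=\infty$. For all but countably many $\lambda>0$ we conclude that
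$$I(\lambda y)=A(\lambda)I(y)+B(\lambda)\quad\mbox{for a.e. }y>0,$$
and $A(\lambda)>0$ because $I$ is not constant. The values of $\lambda$ for which such an identity holds form a multiplicative group with countable complement. So it holds for every $\lambda>0$.

Thus $\Phi=e^{-h}$ is a nondegenerate distribution function with $\Phi(t)^\lambda=\Phi(A(\lambda)t+B(\lambda))$, that is, $\Phi$ is max-stable. The Fisher--Tippett--Gnedenko theorem [LLR, Theorem 1.4.1] states that for such a $\Phi$, up to an increasing affine change of $t$, the function $h=-\log\Phi$ is one of
$$t_-^\nu,\qquad e^{-t},\qquad t^{-\nu}\ \ (\mbox{equal to }+\infty\mbox{ for }t\le0),$$
with $\nu>0$. In the last case $\nu>1$, since $h$ is integrable at $+\infty$. The formula $G=(\int_t^\infty h)^p$ gives (i), (ii) and (iii).

\medskip\noindent{\bf Step 4: Examples.} Let $Y_k$, $k\in\Z^n$, be independent copies of a random variable $Y$. Put $\Psi=Y_k$ on the closed ball of radius $1/4$ at the center of the $k$th unit cell, and $\Psi=-\infty$ elsewhere. Let $\gamma$ be the $p$-capacity of this ball in $\R^n$, and write $\widetilde Y=(Y-b_\eps)/a_\eps$. We claim that, along standard pairs and at any $t$ with $\PP(\widetilde Y>t)\le C\eps^p$,
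\begin{equation}\label{iid}
G_{\eps,r}(t)=(1+o(1))\,\frac\gamma p\,\eps^{-p}\,\E(\widetilde Y-t)_+^p .
\end{equation}
For the upper bound, take the maximum of the radial potentials of the single balls relative to concentric balls of radius $r$.

For the lower bound, let $v\ge0$ be the minimizer defining $e_Q(t)$. Fix a small $\delta>0$ and put $s=\delta\eps^{1-p/n}$, so that $\eps\ll s\ll r$. Select a center $x_k\in Q$ if $\widetilde Y_k>t$ and $\widetilde Y_j\le t$ at all other centers within distance $2s$. The second condition is independent of $Y_k$ and has probability at least $1-C\delta^n$. The balls $B(x_k,s)$ around the selected centers are disjoint and lie in $Q^*$.

Let $m_k$ be the mean of $v$ on $B(x_k,s)\setminus B(x_k,s/2)$. Replacing $v$ by its spherical means does not increase the energy in $B(x_k,s)$. These means are at least $\widetilde Y_k-t$ at radius $\eps/4$, and at most $m_k$ at some radius in $(s/2,s)$. Hence
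$$\int_{B(x_k,s)}|\nabla v|^p\,dx\ge\gamma\eps^{n-p}(\widetilde Y_k-t-m_k)_+^p .$$
By Poincar\'e's inequality in $Q^*$, the sum over the selected centers satisfies
$$\eps^{n-p}\sum m_k^p\le C\delta^{-n}\int v^p\,dx\le C\delta^{-n}r^p\int|\nabla v|^p\,dx .$$
Minkowski's inequality therefore gives
$$\gamma\eps^{n-p}\sum(\widetilde Y_k-t)^p\le(1+C\delta^{-n/p}r)^p\,p\,e_Q(t).$$
Take expectations, let $\eps\to0$, and then let $\delta\to0$. This proves (\ref{iid}).

Since $G_{\eps,\eps}(t)$ is a constant multiple of $\eps^{-p}\E(\widetilde Y-t)_+^p$, direct integration now verifies (\ref{tight}) and gives the following limits. In the last row $G=+\infty$ for $t\le-2$, by monotonicity.
$$\begin{array}{l|l|l|l}
\mbox{tail of }Y&a_\eps&b_\eps&G(t)\\ \hline
\PP(Y>-y)=1/|\log y|,\ \ 0<y\le1/e&\exp(-\eps^{-p})&0&\frac\gamma p\,t_-^p\\[2pt]
\PP(Y>-y)=y^\nu,\ \ 0<y\le1,\ \ \nu>0&\eps^{p/\nu}&0&c\,t_-^{p+\nu}\\[2pt]
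\PP(Y>y)=e^{-y},\ \ y\ge0&1&p|\log\eps|&\gamma\,\Gamma(p)\,e^{-t}\\[2pt]
\PP(Y>y)=y^{-\nu},\ \ y\ge1,\ \ \nu>p&\eps^{-p/\nu}&2a_\eps&c\,(t+2)^{p-\nu}
\end{array}$$
By Step 1, in each case $u^\eps\to u_G$ in probability for every bounded $f$. So all types and all exponents occur. \hfill$\Box$

\end{document}
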